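\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Relevant terms and the weak adiabatic limit\\ in quantum field theory}
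\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the existence of the weak adiabatic limit in causal perturbation theory on four-dimensional Minkowski space. The interaction is an arbitrary polynomial in massive and massless fields, and no infrared or ultraviolet normalization condition is imposed on the time-ordered products. To each such model we associate a local effective interaction of its massless fields. We deduce that the regularized Wightman and Green functions always have complete asymptotic expansions in powers of the adiabatic parameter and its logarithm. They converge if the effective interaction has no terms of dimension less than four after a shift of the scalar fields. For Lorentz covariant and unitary models the converse holds to all orders, provided massless antighosts appear only differentiated. As a consequence we determine exactly which interaction vertices admit a normalization with a weak adiabatic limit. This extends the existence theorem of Duch to its optimal range.
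\end{abstract}

\section{Introduction}

In perturbative quantum field theory the ultraviolet and infrared problems can be treated separately. The method of Epstein and Glaser \cite{EG73} solves the first one for every polynomial interaction, as long as the coupling constants are replaced by test functions $g$. The second one appears when $g$ is replaced by $g(\epsilon\,\cdot)$ and $\epsilon$ tends to zero. If the vacuum expectation values (VEVs) of products and time-ordered products of interacting fields converge, the model is said to have a weak adiabatic limit, and the limits are its Wightman and Green functions. With massless fields this may fail. We determine when it does.

\subsection{Constructions of Wightman and Green functions}

\subsubsection*{Momentum space methods}
Lowenstein \cite{Low76} and Breitenlohner and Maison \cite{BM77} constructed Green functions in models whose vertices have infrared dimension at least four, where a massive field counts as two. These results require suitable subtractions and do not cover Wightman functions.

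\subsubsection*{EG approach}
The weak adiabatic limit was obtained in \cite{EG73} for massive models and by Blanchard and Seneor \cite{BS75} for QED and the massless $\varphi^4$ theory. The most general theorem known to us is due to Duch \cite[Theorems 5.6.1 and 5.6.2]{D17}, \cite{D18}. It assumes that either all vertices have dimension four, or all have dimension three and contain a massive field. It also assumes a normalization condition, called N.wAL, which is shown to be attainable for these vertices. An appendix of \cite{D18} briefly discusses vertices of mixed dimensions. In the opposite direction, \cite[Appendix C]{D17} shows by a second-order computation that the self-energy of a massless field must vanish at zero momentum.

\subsubsection*{Effective field theory}
Two ideas used below are well known in physics. The first is that heavy fields act at low energies through local terms \cite{AC75}; see \cite{Amb79,BT95} for proofs in other frameworks. The second is that super-renormalizable massless interactions cause infrared divergences \cite{JT81}, which the operator product expansion confines to VEVs of local fields \cite{GM96}. We prove versions of both for the adiabatic cutoff.

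\subsection{Summary of results}

Consider any polynomial interaction $V$ and any time-ordered products obeying the basic axioms. Theorem~\ref{thm:match} assigns to them a unique local \emph{effective interaction} $U$ of the massless fields. A field-dependent term of $U$ is called \emph{relevant} if its dimension is less than four.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item In each order, every regularized Wightman or Green function has a complete asymptotic expansion in the functions $\epsilon^k(\log\epsilon)^p$, whether or not it converges (Theorem~\ref{thm:exp}).
\item The weak adiabatic limit exists \emph{if and only if} $U$ has no relevant terms after a shift of the massless scalar fields (Theorem~\ref{thm:main}, the main result). Sufficiency holds in every model. Necessity holds under Assumption~\ref{asm}, which consists of Lorentz covariance, unitarity and a condition on ghosts that is satisfied by the usual Yang--Mills vertices. The condition on ghosts cannot be omitted (Appendix~\ref{app}).
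\item Apart from trivial terms, vertices $\cL_1,\dots,\cL_{\mathrm q}$ admit a normalization with a weak adiabatic limit \emph{if and only if} each of their monomials contains a massive field or has dimension at least four (Theorem~\ref{thm:norm}). This is the optimal replacement for \cite[Assumption 5.6.1]{D17}.
\end{enumerate}
Thus non-renormalizable vertices and all mixtures of dimensions are allowed. So is the product of a massive and a massless scalar field, which violates Lowenstein's condition. We also confirm an expectation stated in \cite[Section 5.6]{D17}: the scalar model considered there has no weak adiabatic limit under the standard bound on the scaling degree (Corollary~\ref{cor:scalar}).

\subsection{Structure of the paper}

Section~\ref{sec:models} fixes the setting and Section~\ref{sec:idea} outlines the argument. Sections~\ref{sec:prelim} and~\ref{sec:prod} contain the estimates. The effective interaction is constructed in Section~\ref{sec:eff}, the main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:norm} deals with normalization.

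\subsection{Notation}

\begin{itemize}[leftmargin=*]
\item The metric has signature $(+---)$, and $\rd\mu_m$ is the invariant measure on the positive mass shell.
\item We write $h_\epsilon=h(\epsilon\,\cdot)$, where $0<\epsilon\le1$, and $\|h\|_M=\max_{|\alpha|\le M}\sup_\xi(1+|\xi|)^M|\partial^\alpha h(\xi)|$.
\item $\Delta^+$ and $\Delta^{\ret}$ are the two-point function and the retarded propagator of a massless scalar field.
\item Repeated indices are summed. Signs caused by permuting fermionic fields are suppressed.
\end{itemize}

\section{Interacting models}\label{sec:models}

\subsection{Time-ordered products}

We use the framework of \cite[Chapters 2 and 3]{D17} with finitely many free fields. The massless ones are real scalars $\varphi_i$, real vector fields $A^a_\mu$ in the Feynman gauge and ghost pairs $u,\tilde u$, all of dimension $1$, and Weyl spinors $\chi$ of dimension $3/2$. Complex scalars and Dirac spinors are decomposed into such fields. The massive fields are arbitrary. Every two-point function has the form
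\begin{equation}\label{eq:two}
 \int\rd\mu_m(k)\,P(k)\,e^{-\ri k\cdot(x-x')}
\end{equation}
with a polynomial $P$. For a massless field of dimension $d$, $P$ is homogeneous of degree $2d-2$.

Let $\Fa$ be the algebra of polynomials in the fields and their derivatives, and $\Fa_0$ the subalgebra generated by the massless ones. Monomials are denoted by $\phi^s$, and $B^{(s)}$ is the corresponding partial derivative of $B\in\Fa$. The time-ordered products $\T(B_1(y_1),\dots,B_n(y_n))$ are operator-valued tempered distributions with VEVs $t(B_1,\dots,B_n)$. They satisfy the axioms A.1--A.6 of \cite{D17}:
\begin{itemize}[leftmargin=*]
\item they are translation covariant and graded-symmetric, and $t$ vanishes if the total fermion parity is odd;
\item $\T(B(y))={:}B(y){:}$, and an argument equal to $1$ may be omitted;
\item they have the Wick expansion
\begin{equation}\label{eq:wick}
 \T(B_1(y_1),\dots,B_n(y_n))=\sum_{s_1,\dots,s_n}t(B_1^{(s_1)},\dots,B_n^{(s_n)})(y)\,
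 \frac{{:}\phi^{s_1}(y_1)\cdots\phi^{s_n}(y_n){:}}{s_1!\cdots s_n!};
\end{equation}
\item they factorize into the product of the time-ordered products over $I$ and over its complement on the open set
\[
 \cC_I=\{y:\ \text{no $y_i$ with $i\in I$ lies in the causal past of a $y_j$ with $j\notin I$}\}.
\]
\end{itemize}
No bound on the scaling degree is assumed. Poincar\'e covariance (N.P) and unitarity (N.U), as in \cite[Section 6.2]{D17}, are assumed only where stated.

\subsection{Weak adiabatic limit}

Let $g\in\cS(\R^4,\R^{\mathrm q})$. An \emph{interaction} is a formal series $V=\sum_{n\ge1}\int\mathcal V_n$. Here $\mathcal V_n$ is a polynomial of even fermion parity in the fields, in $g$ and in their derivatives, and it is homogeneous of degree $n$ in $g$. The degree in $g$ is called the \emph{order}. The models of \cite{D17} correspond to $V=\int g_l\cL_l$, with the coupling constants absorbed into $g$.

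Put $S(V)=\T(e^{\ri V})$. An \emph{observable} is given by a test function $f\in\cS(\R^{4m})$ and a division of a list $C_1(x_1),\dots,C_m(x_m)$, $C_j\in\Fa$, into consecutive sublists $J_1,\dots,J_k$. We set
\begin{gather}
 X=\int\rd x\,f(x)\;\T(J_1e^{\ri V})\,S(V)^{-1}\,\T(J_2e^{\ri V})\cdots S(V)^{-1}\,\T(J_ke^{\ri V}),\label{eq:X}\\
 W^{\ret}(g)=(\Omega|S(V)^{-1}X\,\Omega),\qquad W^{\adv}(g)=(\Omega|X\,S(V)^{-1}\Omega).\notag
\end{gather}
For $k=m$ these are the regularized Wightman functions of the retarded and advanced fields. For $k=1$ they are the regularized Green functions.

\begin{dfn}
The weak adiabatic limit exists if, for every observable and in every order, $W^{\ret}(g_\epsilon)$ and $W^{\adv}(g_\epsilon)$ converge as $\epsilon\searrow0$ to a common limit which depends on $g$ only through $g(0)$.
\end{dfn}

Each order is a polynomial in $g$, so for $V=\int g_l\cL_l$ this is equivalent to the definition in \cite[Section 4.2]{D17}. The limits are tempered distributions in $f$ by the Banach--Steinhaus theorem.

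The next assumption is used for the necessity of our criterion, but not for its sufficiency.

\begin{asm}\label{asm}
The products $\T$ satisfy N.P and N.U, and the densities $\mathcal V_n$ are Hermitian Lorentz scalars. If there are massless ghosts, then $V$ and $\T$ conserve the ghost number and the massless antighosts enter $V$ only through their derivatives.
\end{asm}

\subsection{Reference products}

We fix time-ordered products $\T_0$ on $\Fa_0$ which satisfy A.1--A.6, N.P and N.U, conserve the number of each ghost species, and have the following properties.
\begin{description}
\item[N.AWI] Derivatives commute with $\T_0$. Hence $S_0(G)=\T_0(e^{\ri G})$ depends only on the local functional $G$ and not on its density.
\item[N.FE] The retarded basic fields satisfy the Yang--Feldman equations. For a scalar, $\varphi_{\ret}=\varphi+\Delta^{\ret}*(\delta G/\delta\varphi)_{\ret}$.
\item[N.aHS] For monomials $B_j$, the VEV $t_0(B_1,\dots,B_n)(y/\epsilon)$ equals $\epsilon^{\sum\dim B_j}$ times a polynomial in $\log\epsilon$ with distributional coefficients.
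\end{description}
Such products exist. See \cite{DF04} for scalar fields and \cite{Due19,Hol08} for spinors, vector fields and ghosts. They serve only for comparison and need not be related to $\T$.

\section{Idea of proof}\label{sec:idea}

We test $S(V)$ with slowly varying switching functions and slowly varying massless fields. Contractions of massive fields between two factors are then $O(\epsilon^\infty)$. By causality, $S(V)$ is determined away from the diagonal by its lower orders. Its large-scale behaviour is therefore fixed by the lower orders up to a series of local terms. Collecting these terms gives $U$, with $S(V)$ asymptotic to $S_0(U)$. This is an infrared version of the argument behind the main theorem of renormalization \cite{PS16,DF04}. The division into a product step and a step on the diagonal follows \cite{BS75,D17}.

An observable is treated as one more vertex and is matched with a series of local fields. Everything then reduces to one-point functions of a massless model, whose dependence on $\epsilon$ is given by N.aHS. This proves sufficiency.

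For necessity one must exclude cancellations between relevant terms of different orders. We isolate the terms with the largest ratio of dimension deficit to order. They form a super-renormalizable model whose correlation functions must converge as well. Positivity and dilation covariance then force its couplings to vanish one after another.

\section{Mathematical preliminaries}\label{sec:prelim}

Omitting the colons in \eqref{eq:wick} and reading $\phi$ as a classical off-shell field gives the \emph{symbol} of a time-ordered product. Products of time-ordered products also obey \eqref{eq:wick} \cite[Section 2.3]{D17}. Their symbols are given by Wick's theorem: $F\star F'$ is the sum over all contractions of fields in $F$ with fields in $F'$ by means of \eqref{eq:two}. Causal factorization, N.P and N.U are identities between VEVs of all sub-polynomials, so they hold for symbols.

We give $X$ a base point $y_0$ by replacing $f(x)$ with $f(x_1-y_0,\dots,x_m-y_0)$. Expanding a symbol in $g$ and in the fields produces translation invariant tempered distributions $K(y;z)$, its \emph{kernels}. The variables $y$ are the arguments of the switching functions and, if present, $y_0$. The variables $z$ are the arguments of the fields and are called \emph{legs}. By \eqref{eq:wick}, each kernel we shall meet is a finite sum of terms
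\begin{equation}\label{eq:kernel}
 K(H)=\int\rd y\,\rd x\;t(y,x)\,f(x-y_0)\,(\partial_z^\beta H)(y;\zeta).
\end{equation}
Here $t$ is tempered and translation invariant, and each $\zeta_j$ is one of the points $y_i$ or $x_i$. The variables $x$ and the factor $f$ may be absent. We call such sums \emph{Wick kernels}.

\begin{dfn}
Let $d$ be the sum of the dimensions of the massless legs of $K$ and put $K^\epsilon(H)=\epsilon^dK(H_\epsilon)$. We write $K=O(\epsilon^a)$ if $|K^\epsilon(H)|\le C\epsilon^a\|H\|_M$ for some $C,M$. A symbol is $O(\epsilon^a)$ if all its kernels without massive legs are.
\end{dfn}

Let $\|H\|'_M=\max_{|\alpha|\le M}\sup(1+|y|)^M|\partial^\alpha H(y;z)|$. This norm requires no decay in the legs.

\begin{lem}\label{lem:tied}
Let $K$ be a Wick kernel. There is $M$ such that the following holds.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item $|K^\epsilon(H)|\le C\epsilon^{-M}\|H\|'_M$, where $C$ is bounded by a Schwartz norm of $f$.
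\item Fix $r>0$. Suppose that at each point of $\supp H$ some leg has distance at least $r$ from all $y_i$. Then $|K^\epsilon(H)|\le C_a\epsilon^a\|H\|'_M$ for every $a$.
\item If $K=O(\epsilon^a)$, then $|K^\epsilon(H)|\le C\epsilon^a\|H\|'_{M'}$ for some $C,M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (A) follows from \eqref{eq:kernel} because $t$ is tempered. In Part (B) the test function in \eqref{eq:kernel} vanishes unless $|x_j-y_0|\ge r/\epsilon$ for some $j$. There $f$ and its derivatives are $O(\epsilon^\infty)$ with any polynomial weight.

For Part (C), take $\theta\in C_c^\infty(\R^4)$ equal to $1$ on the ball of radius $3$ and put $\rho=\prod_j\theta\big(z_j(1+|y|^2)^{-1/2}\big)$. Each Schwartz norm of $\rho H$ is bounded by a primed norm of $H$. Part (B) with $r=1$ applies to $(1-\rho)H$.
\end{proof}

The next lemma is a variant of the moment asymptotic expansion \cite{EK02}.

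\begin{lem}\label{lem:moment}
Let $t\in\cS'(\R^N)$, $R>0$ and $b\in\R\setminus\Z$. Suppose that $|t(h_\epsilon)|\le C\epsilon^b\|h\|_M$ for all $h$ supported in $\{|\xi|\ge R\}$. Then there are numbers $c_\alpha$ such that, for all $h\in\cS(\R^N)$,
\[
 \Big|t(h_\epsilon)-\sum_{|\alpha|<b}c_\alpha\,\epsilon^{|\alpha|}\,\partial^\alpha h(0)\Big|\le C'\epsilon^b\|h\|_{M'}.
\]
\end{lem}

\begin{proof}
After rescaling $h$ by a bounded factor we may assume $\epsilon=2^{-J}$. Let $\theta\in C_c^\infty$ equal $1$ for $|\xi|\le R$ and put $\psi(\xi)=\theta(\xi/2)-\theta(\xi)$. Then
\begin{equation}\label{eq:dyadic}
 \theta(\epsilon\xi)=\theta(\xi)+\sum_{j=0}^{J-1}\psi(2^{-j}\xi).
\end{equation}
The hypothesis applies to $(1-\theta)h$, so it remains to treat $\theta h$. Write $h=p+r$, where $p$ is the Taylor polynomial of degree less than $b$. The remainder $r$ vanishes at $0$ to order $k=\max(0,\lceil b\rceil)>b$.

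Multiply \eqref{eq:dyadic} by $r(\epsilon\xi)$ and apply $t$. The first term is $O(\epsilon^k)$. The $j$-th term is $O((\epsilon2^j)^k2^{-jb})$, by the hypothesis with $2^{-j}$ in place of $\epsilon$. The sum is $O(\epsilon^b)$, uniformly in a Schwartz norm of $h$.

For $|\alpha|<b$ the hypothesis gives $t(\xi^\alpha\psi(2^{-j}\xi))=O(2^{j(|\alpha|-b)})$, which is summable. Hence $t(\xi^\alpha\theta(\epsilon\xi))=\alpha!\,c_\alpha+O(\epsilon^{b-|\alpha|})$ for some $c_\alpha$. This accounts for $p$.
\end{proof}

A kernel is \emph{local} if it is supported where all its variables coincide. Local kernels without massive legs are the kernels of integrals of polynomials in $g$, the massless fields and their derivatives, or of such polynomials at $y_0$. We assign dimension $0$ to $g$ and dimension $1$ to each derivative. A local kernel of dimension $D$ satisfies $L^\epsilon=\epsilon^{D-4}L$.

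The sets $\cC_I$, with $I$ a non-empty proper subset of the $y$-variables, are translation invariant open cones covering the complement of the diagonal. As in \cite{PS16,BF00}, choose a subordinate smooth partition of unity $\eta_I$ which is invariant under translations and dilations. The set
\[
 \Gamma_I=\supp\eta_I\cap\{\diam y\ge1/8\}
\]
has positive distance from the complement of $\cC_I$.

\begin{lem}\label{lem:local}
Let $K$ be a Wick kernel without massive legs and let $a\notin\frac12\Z$. Suppose that $|K^\epsilon(H)|\le C\epsilon^a\|H\|_M$ whenever $H$ is supported in one of the sets $\{y\in\Gamma_I\}$. Then there is a unique local kernel $L$, consisting of terms with $D-4<a$, such that $K-L=O(\epsilon^a)$.
\end{lem}

\begin{proof}
Let $H$ be supported in $\{\diam(y,z)\ge1\}$. With a translation invariant cutoff, split it into a part with $\diam y\ge1/8$ and a part with $\diam y\le1/4$. The first part is controlled by the hypothesis and the $\eta_I$. On the support of the second part some leg has distance at least $1/4$ from all $y_i$, so Lemma~\ref{lem:tied}(B) applies.

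By translation invariance $K^\epsilon(H)=\epsilon^{d-4}\underline K(h_\epsilon)$. Here $\underline K$ is $K$ in relative coordinates and $h$ is the integral of $H$ over translations. Lemma~\ref{lem:moment} with $b=a+4-d$ gives $L$. It is unique because a non-zero local kernel made of terms with $D-4<a$ is not $O(\epsilon^a)$.
\end{proof}

\section{Product}\label{sec:prod}

\begin{lem}\label{lem:prod}
Let $F,F'$ be symbols in independent variables $y,y'$, each with finitely many non-zero kernels, all of them Wick kernels. If $F=O(\epsilon^a)$ and $F'=O(\epsilon^{a'})$, then $F\star F'=O(\epsilon^{a+a'})$.
\end{lem}

\begin{proof}
Consider the term in which legs $w_1,\dots,w_l$ of a kernel $K$ are contracted with legs $w'_1,\dots,w'_l$ of a kernel $K'$, and all other legs are massless. After rescaling it equals
\begin{equation}\label{eq:contr}
 \int\prod_{j=1}^l\rd\mu_{m_j/\epsilon}(k_j)\,P_j^\epsilon(k_j)\;
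 (K^\epsilon\otimes K'^\epsilon)\Big(H\,e^{-\ri\sum_jk_j\cdot(w_j-w_j')}\Big).
\end{equation}
For a massless line $P^\epsilon_j=P_j$, because the powers of $\epsilon$ are those included in $K^\epsilon$ and $K'^\epsilon$. For a massive line $P_j^\epsilon(k)=\epsilon^2P_j(\epsilon k)$.

Suppose first that all lines are massless. Applying Lemma~\ref{lem:tied}(C) to each factor bounds the last expression in \eqref{eq:contr} by $C\epsilon^{a+a'}(1+|k|)^M\|H\|_M$. Since $K^\epsilon$ is translation invariant, a factor $\sum_jk_j$ can be exchanged for the sum of the derivatives of $H$ in the unprimed variables. For every $N$ the bound therefore improves to
\begin{equation}\label{eq:decay}
 C_N\,\epsilon^{a+a'}(1+|k|)^M\big(1+|{\textstyle\sum_j}k_j|\big)^{-N}\|H\|_{M+N}.
\end{equation}
All $k_j$ lie in the forward cone, so $|k|\le C|\sum_jk_j|$. The integral converges and is $O(\epsilon^{a+a'})$.

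If some line has mass $m>0$, use Lemma~\ref{lem:tied}(A) instead. This gives \eqref{eq:decay} with a fixed negative power of $\epsilon$. Now $|\sum_jk_j|\ge m/\epsilon$ on the domain of integration, so \eqref{eq:contr} is $O(\epsilon^b)$ for every $b$.
\end{proof}

\section{Effective interaction}\label{sec:eff}

A \emph{local series} is a formal sum $U=\sum_{n,D}U_{n,D}$ of local functionals of $g$ and the massless fields, of order $n$ and dimension $D$. For each $n$ the degree in the fields must be bounded. Local series of densities $\cO=\sum_{n,D}\cO_{n,D}$ are defined in the same way.

By N.aHS, the kernels of $\T_0(U_{n_1,D_1},\dots,U_{n_k,D_k})$ satisfy
\begin{equation}\label{eq:scale}
 K^\epsilon=\epsilon^{\sum_j(D_j-4)}\times(\text{a polynomial in }\log\epsilon).
\end{equation}
The same holds if one argument is a density at $y_0$. In each order of $S_0(U)$ only finitely many terms have an exponent below a given bound.

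For an expression $G$ built from local series, let $G^N$ be the result of keeping only their terms with $D\le N$. We write $F\simeq G$ if, in each order and for each $a$, $F-G^N=O(\epsilon^a)$ for all large $N$. By Lemma~\ref{lem:tied}(A), $F$ is $O(\epsilon^{-M})$ in each order, and hence so is $G^N$, with $M$ independent of $N$. Lemma~\ref{lem:prod} therefore shows that $\simeq$ is preserved by products. In particular it passes from $S$ to $S^{-1}$.

\begin{thm}\label{thm:match}
Let $V$ and $\T$ be arbitrary.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item There is a unique local series $U$, starting at order one, such that $S(V)\simeq S_0(U)$.
\item For each observable there is a local series of densities $\cO$ such that $X\simeq\T_0(\cO(y_0)e^{\ri U})$.
\end{enumerate}
\end{thm}

\begin{proof}
(A) Assume that the part $U_{<n}$ of order less than $n$ has been found. Let $F$ and $G$ be the parts of order $n$ of $S(V)$ and $S_0(U_{<n})$. The part of order $n$ of $S_0(U)$ is $G+\ri U_n$.

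Both $V$ and $U_{<n}$ are additive on switching functions with disjoint supports. Causality and polarization give
\[
 F=F_I\star F_{I^c},\qquad G=G_I\star G_{I^c}\qquad\text{on }\cC_I,
\]
where the factors are the parts of orders $|I|$ and $n-|I|$. By the inductive hypothesis and Lemma~\ref{lem:prod}, the two right-hand sides are related by $\simeq$. So for every $a\notin\frac12\Z$ and all large $N$, the kernels of $F-G^N$ without massive legs satisfy the hypothesis of Lemma~\ref{lem:local}. We obtain local terms $L_a$ with $F-G^N-L_a=O(\epsilon^a)$.

By \eqref{eq:scale} and the uniqueness in Lemma~\ref{lem:local}, $L_a$ does not depend on $N$ for large $N$. For the same reason $L_a$ is the truncation of $L_{a'}$ if $a'>a$. Uniqueness also shows that $L_a$ has the permutation symmetry of $F-G^N$, and that it vanishes when there are more legs than $F$ and $G$ can have. Thus the $L_a$ are the truncations of a local series $\ri U_n$, and no other choice of $U_n$ is possible.

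(B) Use the same induction, starting at order zero, with $y_0$ as an additional variable. Only the factorization has to be checked. From \eqref{eq:X} and causality,
\begin{align*}
 X(g'+g'')&=S(V(g'))\,X(g'')&&\text{if $g'$ is later than $g''$ and all $x_j$},\\
 X(g'+g'')&=X(g')\,S(V(g''))&&\text{if $g'$ and all $x_j$ are later than $g''$}.
\end{align*}
The expression $\T_0(\cO(y_0)e^{\ri U})$ obeys the same identities with $y_0$ in place of the $x_j$.

Let $H$ be supported in $\{y\in\Gamma_I\}$. There is $r>0$ such that, on $\supp H_\epsilon$, moving $y_0$ by less than $r/\epsilon$ does not take $y$ out of $\cC_I$. Cut $f$ off smoothly to the region $|x_j|<r/(2\epsilon)$. The kernels of $X$ then factorize exactly on $H_\epsilon$. The discarded part of $f$ is $O(\epsilon^\infty)$ in every Schwartz norm. By Lemma~\ref{lem:tied}(A) it contributes $O(\epsilon^\infty)$ to both sides of the factorization. The rest of the argument is as in (A).
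\end{proof}

We call $U$ the \emph{effective interaction} of $(V,\T)$. Its first-order part is that of $V$ with the massive fields set to zero. If $V$ involves only massless fields and $\T=\T_0$, then $U=V$.

A \emph{shift} is a family $c=(c_i(g))$ of real formal power series in the undifferentiated functions $g_l$, without constant terms, one for each massless scalar. We put
\[
 U^c=U(\varphi+c)-\int\varphi_i\,\square c_i,\qquad \cO^c=\cO(\varphi+c).
\]
These are again local series, because the degree in the fields is bounded in each order. For $C\in\Fa_0$ define the one-point functions
\[
 \langle C(x)\rangle^{\ret}_U=(\Omega|S_0(U)^{-1}\T_0(C(x)e^{\ri U})\Omega),\qquad
 \langle C(x)\rangle^{\adv}_U=(\Omega|\T_0(C(x)e^{\ri U})S_0(U)^{-1}\Omega).
\]
Each of their terms is a smooth function of $x$, by translation invariance. Field-independent terms of $U$ cancel in them and will be ignored.

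\begin{thm}\label{thm:exp}
Let $V$, $\T$, the observable and the shift $c$ be arbitrary. Write $\cO^c=\sum_Cb_C\,C$, where $C$ runs over the monomials of $\Fa_0$ and $b_C(g;x)$ is a series of polynomials in $g$ and its derivatives at $x$. For $\sharp\in\{\ret,\adv\}$ we have, in each order, the asymptotic expansion
\begin{equation}\label{eq:exp}
 W^\sharp(g_\epsilon)\sim\sum_Cb_C(g_\epsilon;0)\,\langle C(0)\rangle^\sharp_{U^c}(g_\epsilon),
\end{equation}
uniformly for $g$ in bounded subsets of $\cS$. The term built from $\cO^c_{n_0,D_0}$ and $U^c_{n_1,D_1},\dots,U^c_{n_k,D_k}$ equals
\begin{equation}\label{eq:power}
 \epsilon^{D_0+\sum_{j\ge1}(D_j-4)}\times(\text{a polynomial in }\log\epsilon).
\end{equation}
In order $n$ only integer exponents not smaller than $-3n$ occur.
\end{thm}

\begin{proof}
Theorem~\ref{thm:match} gives $S(V)^{-1}\star X\simeq S_0(U)^{-1}\star\T_0(\cO(y_0)e^{\ri U})$, and likewise for the opposite order of the factors. Take the kernel without legs and set $y_0=0$, which multiplies all estimates by $\epsilon^4$. This is \eqref{eq:exp} for $c=0$.

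To include the shift we use the following form of the field equation, cf.\ \cite{BuF20}. For a local functional $G$, N.FE and N.AWI give the operator identity $\T_0\big((\delta G/\delta\varphi_i-\square\varphi_i)e^{\ri G}\big)=0$. Moreover,
\[
 \frac{\rd}{\rd\tau}G^{\tau c}=\int c_i\Big(\frac{\delta G^{\tau c}}{\delta\varphi_i}-\square\varphi_i\Big)+\tau\int c_i\square c_i .
\]
Hence $S_0(G^c)=S_0(G)\exp(\frac{\ri}{2}\int c_i\square c_i)$ as operators. Apply this to $G=U+\int h\,\cO$, with the series truncated, and differentiate in $h$. The numerical factor cancels in the one-point functions, so the right-hand side of \eqref{eq:exp} does not depend on $c$.

Formula \eqref{eq:power} follows from N.aHS. The exponent is an integer because, by N.P for $\T_0$, a VEV with an odd number of spinors vanishes. The lower bound follows from $D_0\ge0$, $D_j\ge1$ and $k\le n$.
\end{proof}

\section{Existence of the weak adiabatic limit}\label{sec:main}

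Recall that a term of a local series is relevant if it depends on the fields and has dimension $D<4$.

\begin{thm}\label{thm:main}
For an interaction $V$ and time-ordered products $\T$ consider the following conditions.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item There is a shift $c$ such that $U^c$ has no relevant terms.
\item The weak adiabatic limit exists.
\item For all $C\in\Fa_0$ and $f\in\cS(\R^4)$, the VEV of the retarded field $C_{\ret}(g_\epsilon;f)$ converges in each order to a limit which depends only on $g(0)$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item In every model $(1)\Rightarrow(2)\Rightarrow(3)$. If (1) holds, then in each order $W^\sharp(g_\epsilon)$ differs from its limit by $O(\epsilon(1+|\log\epsilon|)^p)$ for some $p$.
\item Under Assumption~\ref{asm} the three conditions are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Part (A)]
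If (1) holds, the exponent in \eqref{eq:power} is at least $D_0$. The part of $\cO^c$ with $D_0=0$ is a function of $g(y_0)$ times the field $1$, and $\langle1\rangle^\sharp=1$. Its contribution depends only on $g(0)$ and is the same for both values of $\sharp$. All other terms have $D_0\ge1$. This proves (2) and the error bound. Condition (3) is a special case of (2).
\end{proof}

\begin{proof}[Proof of Part (B)]
We assume (3) and use only retarded fields, omitting the superscript.

\medskip\noindent\emph{Step 1: choice of the shift.}
Lorentz transformations and Hermitian conjugation preserve $\simeq$. Unitarity gives $S(V)^*=S(V)^{-1}$ and $S_0(U)^*=S_0(U^*)^{-1}$. So, by uniqueness, $U$ is Lorentz invariant and Hermitian. In the same way it has ghost number zero.

It is also invariant under constant translations of the antighosts. This invariance means that the kernels annihilate test functions $H$ which do not depend on a given antighost leg. It holds for $S(V)$ by \eqref{eq:wick}, and for $S_0(U_{<n})$ by induction. By Lemma~\ref{lem:tied}(C), the estimate $F-G^N-L_a=O(\epsilon^a)$ in the proof of Theorem~\ref{thm:match} can be applied to such $H$. It shows that every homogeneous part of $L_a$ annihilates $H$.

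All these properties pass to $U^c$. A Lorentz invariant relevant term of ghost number zero which contains ghosts has density $\tilde uu$ or $\varphi_i\tilde uu$, times a function of $g$. No non-zero combination of these is invariant under translations of $\tilde u$. Hence the relevant terms of $U^c$ contain no ghosts.

The part of $U^c$ of order $n$ and dimension $3$ which is linear in the scalars has the form $\int j_{i,n}\varphi_i$. Here $j_{i,n}$ lies in the real vector space of scalar polynomials of degree $n$ in $g$ containing two derivatives. In this space fix a complement $\mathcal N_n$ of the subspace $\{\square p(g)\}$, where $p$ runs over the homogeneous polynomials of degree $n$. The part of $c$ of order $n$ does not affect lower orders and changes $j_{i,n}$ by $-\square c_{i,n}$. We can therefore choose $c$ recursively so that $j_{i,n}\in\mathcal N_n$ for all $i,n$. We shall show that this $U^c$ has no relevant terms.

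\medskip\noindent\emph{Step 2: one-point functions of the effective model.}
Call a series $\sum_k\epsilon^kP_k(\log\epsilon)$ depending on $g$ \emph{regular} if $P_k=0$ for $k<0$ and $P_0$ is a constant determined by $g(0)$. Sums and products of regular series are regular, and so are the $b_C(g_\epsilon;0)$.

Let $C\in\Fa_0$ be a monomial and choose $f$ whose Fourier transform equals $1$ near the origin. Taylor expansion shows that the part of order zero of $\cO^c$, for the observable $C(f)$, is $C$ itself. In order $n$ the right-hand side of \eqref{eq:exp} is thus the part of order $n$ of $\langle C(0)\rangle_{U^c}(g_\epsilon)$, plus one-point functions of lower order with regular coefficients. By (3) the total is regular. By induction on $n$, all $\langle C(0)\rangle_{U^c}(g_\epsilon)$ are regular in every order.

\medskip\noindent\emph{Step 3: the principal part.}
Suppose that $U^c$ has relevant terms. Let $\sigma>0$ be the maximum of $(4-D)/n$ over them. It is attained because $4-D\le3$. Let $U^\circ\neq0$ be the finite sum of the relevant terms with $4-D=\sigma n$. We call $w=\sigma n$ the \emph{weight} of a contribution of order $n$, and write $\langle\,\cdot\,\rangle_w$ for the part of weight $w$ of a VEV in the model $(U^\circ,\T_0)$.

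By \eqref{eq:power}, every contribution of weight $w$ to $\langle C(0)\rangle_{U^c}(g_\epsilon)$ has exponent at least $\dim C-w$. Equality holds exactly for those built from $U^\circ$ alone. So Step 2 implies that $\langle C(0)\rangle_w(g_\epsilon)$ is regular. Using translation invariance we obtain, for all $x$ and $g$,
\begin{equation}\label{eq:ultra}
 \langle C(x)\rangle_w=0\quad\text{if }w>\dim C,\qquad
 \langle C(x)\rangle_w=p_C(g(x))\quad\text{if }w=\dim C>0,
\end{equation}
where $p_C$ is a homogeneous polynomial with $p_C(0)=0$.

Now apply Theorem~\ref{thm:exp} to the model $(U^\circ,\T_0)$, whose effective interaction is $U^\circ$. It shows that
\begin{equation}\label{eq:conv}
 \parbox{0.82\textwidth}{the retarded Wightman functions of this model converge, uniformly for bounded sets of $g$, to limits depending only on $g(0)$.}
\end{equation}

By Step 1 and integration by parts, the parts of $U^\circ$ of weights $1,2,3$ are
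\begin{align*}
 U^{(1)}&=\int\Big[j_i\varphi_i+A^a_\mu\big(\beta_{ai}\,\partial^\mu\varphi_i+\nu^l_{ai}\,\partial^\mu g_l\,\varphi_i\big)+\Lambda+\big(\tfrac12\chi^{\mathsf T}M\chi+\text{h.c.}\big)\Big],\\
 U^{(2)}&=\int\Big[\tfrac12m_{ij}\varphi_i\varphi_j+\tfrac12m'_{ab}\,A^a\!\cdot\!A^b+v^l_a\,\partial^\mu g_l\,A^a_\mu\Big],\qquad
 U^{(3)}=\int r_i\varphi_i,
\end{align*}
where $\Lambda=\lambda_{ijk}\varphi_i\varphi_j\varphi_k+\lambda'_{iab}\,\varphi_i\,A^a\!\cdot\!A^b$. Apart from $j_i$, all coefficients are homogeneous polynomials in $g$. The flavour matrix $M$ is complex and symmetric. The other coefficients are real, and symmetric in indices of the same type. We show that they all vanish.

\medskip\noindent\emph{Step 4: the coefficients $j_i$.}
Wick monomials have zero VEVs, so N.FE gives $\square\langle\varphi_i\rangle_1=j_i$. By \eqref{eq:ultra}, $j_i=\square p_{\varphi_i}(g)$. The choice of the shift now forces $j_i=0$.

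\medskip\noindent\emph{Step 5: the coefficients $\nu,\beta,\lambda,\lambda'$.}
We may assume that $U^{(1)}\ne0$, so that its order $n=1/\sigma$ is an integer. Let $g'$ and $g''$ be supported in small neighbourhoods of the points $(-1,\pm1,0,0)$. The supports are spacelike separated and earlier than the origin. For $g=g'+g''$ and $x$ near $0$,
\[
 C_{\ret}(x)=S_0(U^\circ(g))^{-1}\,{:}C(x){:}\,S_0(U^\circ(g)),\qquad S_0(U^\circ(g))=S_0(U^\circ(g'))\,S_0(U^\circ(g'')).
\]
Take $C=\Phi^2$, where $\Phi$ is $\varphi_i$ or $A^a_0$. By \eqref{eq:ultra}, $\langle C(0)\rangle_2$ vanishes for each of $g'$, $g''$ and $g'+g''$. Subtracting, we get
\[
 (\Omega|\,\delta''\delta'\,{:}\Phi^2(0){:}\,\Omega)=0,
\]
where $\delta'Y=\ri[Y,{:}U^{(1)}(g'){:}]$ and $\delta''$ is defined in the same way with $g''$.

Near the origin $\delta'\Phi=\pm\Delta^{\ret}*E(g')$, where $E={:}\delta U^{(1)}/\delta\Phi{:}$. Locality gives $\delta''\delta'\Phi=0$. The derivations $\delta',\delta''$ annihilate constants, so we may compute with $\Phi(x)\Phi(x')$ and then set $x=x'=0$. The result is
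\begin{equation}\label{eq:mixed}
 \int\rd\varsigma(y)\,\rd\varsigma(y')\;(\Omega|E(g';y)\,E(g'';y')\,\Omega)=0 .
\end{equation}
Here $\rd\varsigma(y)=\Delta^{\ret}(-y)\,\rd y$ is a positive measure whose support is the past light cone of the origin. On the supports of $g'$ and $g''$, the functions $\Delta^+(y-y')$, $y^0y'^0$ and $y\cdot y'$ are smooth and strictly positive.

Fix $\gamma,\eta\in\R^{\mathrm q}$ and bump functions $\theta',\theta''\ge0$ which are positive at the two chosen points. Put
\[
 g'(y)=\theta'(y)\big(\gamma+\tau'(y\cdot y)\,\eta\big),\qquad g''(y)=\theta''(y)\big(\gamma+\tau''(y\cdot y)\,\eta\big),\qquad\tau',\tau''\in\R.
\]
On the light cone $g'=\theta'\gamma$ and $\partial_\mu g'=\gamma\,\partial_\mu\theta'+2\tau'\theta'y_\mu\eta$. Since $j_i=0$, the field $E$ contains at most first derivatives of $g$, and it is affine in them. So \eqref{eq:mixed} is affine in each of $\tau'$ and $\tau''$.

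For $\Phi=A_0^a$, the coefficient of $\tau'$ in $E(g';y)$ is $2\theta'^ny^0\,\eta_l\nu^l_{ai}(\gamma)\,\varphi_i$. The coefficient of $\tau'\tau''$ in \eqref{eq:mixed} is then a positive multiple of $\sum_i(\eta_l\nu^l_{ai}(\gamma))^2$. Hence $\nu=0$.

For $\Phi=\varphi_i$ we now have $E=-\partial^\mu(\beta_{ai}(g)A^a_\mu)+{:}\partial\Lambda/\partial\varphi_i{:}$. The coefficient of $\tau'$ is $-2\theta'^n(\eta\cdot\nabla\beta_{ai})(\gamma)\,y^\mu A^a_\mu$. The two-point function of a vector field is $-\Delta^+$ times the metric. So the coefficient of $\tau'\tau''$ in \eqref{eq:mixed} is a negative multiple of $\sum_a(\eta\cdot\nabla\beta_{ai})(\gamma)^2$. As $\beta$ is homogeneous of degree $n\ge1$, it vanishes.

What remains of the integrand in \eqref{eq:mixed} for $\Phi=\varphi_i$ is
\[
 \theta'(y)^n\,\theta''(y')^n\,\Delta^+(y-y')^2\Big(18\sum_{j,k}\lambda_{ijk}(\gamma)^2+8\sum_{a,b}\lambda'_{iab}(\gamma)^2\Big).
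\]
Therefore $\lambda=\lambda'=0$.

\medskip\noindent\emph{Step 6: the mass terms.}
Now $U^\circ$ is at most quadratic, and scalars, vectors and spinors are decoupled. The retarded basic fields are obtained by iterating linear Yang--Feldman equations with homogeneous propagators. So the part of weight $w$ of a two-point function of fields of dimension $d$ satisfies exactly
\[
 G_w(g_{\rho\epsilon};x,x')=\rho^{2d-w}\,G_w(g_\epsilon;\rho x,\rho x').
\]
By \eqref{eq:conv} it has a limit $G_w$ which depends only on $\gamma=g(0)$. This limit is therefore Lorentz covariant and homogeneous of degree $w-2d$. It depends only on $x-x'$, because $g_\epsilon(\cdot+a)=(g(\cdot+\epsilon a))_\epsilon$ and the convergence is uniform in $g$. It satisfies the field equations with the coefficients evaluated at $\gamma$. We consider $G_w(x)$ on the set of spacelike $x$, on which Lorentz transformations and dilations act transitively.

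For the matrices $\langle\varphi_i\varphi_j\rangle$ and $\langle A^a_\mu A^{b\mu}\rangle$, the function $G_2$ is invariant and of degree $0$, hence constant. The field equations give $\square G_2=\pm m(\gamma)G_0$ and $\square G_2=\pm m'(\gamma)G_0$, respectively. In both cases $G_0$ is a non-zero multiple of $\Delta^+$ times the unit matrix. Thus $m=m'=0$.

For $\langle\chi\bar\chi\rangle$, the function $G_4$ transforms as a vector and has degree $1$. The only vectors fixed by the stabilizer of a spacelike $x$ are the multiples of $x$, so $G_4$ is linear in $x$. Squaring the spinor field equations gives $\square G_w=-M^\dagger M\,G_{w-2}$ with $M=M(\gamma)$. Hence $0=\square^2G_4=(M^\dagger M)^2G_0$. Since $G_0$ is a non-zero function times the unit matrix in flavour space, $M=0$.

\medskip\noindent\emph{Step 7: the linear terms.}
The field equations now read $\square\langle A^a_\mu\rangle_2=\pm v^l_a\partial_\mu g_l$ and $\square\langle\varphi_i\rangle_3=r_i$. Both left-hand sides vanish by \eqref{eq:ultra}, so $v=r=0$. We have shown that $U^\circ=0$, which is a contradiction.
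\end{proof}

\begin{rem}\label{rem:duch}
Suppose that $S(V)=O(\epsilon^{-\delta})$ in each order for every $\delta>0$. Induction on the order and \eqref{eq:scale} show that $U$ has no terms with $D<4$. So (1) holds with $c=0$. The condition N.wAL$'$ of \cite{D17} implies this bound. Thus Part (A) contains the existence theorem of \cite{D17}, and Part (B) shows how far its normalization condition can be relaxed.
\end{rem}

\section{Normalization}\label{sec:norm}

Condition (1) can be achieved by adding counterterms or by changing the time-ordered products. The first method leaves all properties of $\T$ intact.

\begin{cor}\label{cor:counter}
For all $V$ and $\T$ there is an interaction $V'$, consisting of relevant terms in the massless fields, such that the model $(V+V',\T)$ has a weak adiabatic limit. If the first-order part of $V$ has no such terms, then $V'$ starts at second order.
\end{cor}

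\begin{proof}
Adding a term $V'_n$ of order $n$ in the massless fields leaves $U_{<n}$ unchanged and adds $V'_n$ to $U_n$. Choose $V'_n$ recursively to cancel the relevant part of $U_n$, and apply Theorem~\ref{thm:main}(A).
\end{proof}

For the second method we exclude two trivial kinds of terms in the vertices. These are constants, which change $S$ by a phase, and multiples of $\square\varphi_i$, which vanish as operators.

\begin{thm}\label{thm:norm}
Let $V=\int g_l\cL_l$ satisfy the conditions on $V$ in Assumption~\ref{asm}, and let the vertices contain no trivial terms. The following statements are equivalent.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item There are time-ordered products satisfying Assumption~\ref{asm} for which the weak adiabatic limit exists.
\item Every monomial of every $\cL_l$ contains a massive field or has dimension at least four.
\end{enumerate}
\end{thm}

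\begin{proof}
Let $\cL_l^0$ be $\cL_l$ with the massive fields set to zero. The first-order part of $U^c$ is $\int(g_l\cL_l^0-c_{i,1}\square\varphi_i)$, with $c_{i,1}$ linear in $g$. It has no relevant terms only if the part of each $\cL_l^0$ of dimension less than four is trivial. So (1) implies (2) by Theorem~\ref{thm:main}(B).

For the converse we adapt the induction of \cite[Theorem 5.6.1]{D17}, replacing the dimension by a filtration. For $\kappa\in\{0,\frac12,1,\dots\}$ let $\Fa^\kappa$ be the span of the $\cL_l^{(s)}$ with $\phi^s\in\Fa_0$ and $\dim\phi^s\le\kappa$. We construct $\T$ so that
\begin{equation}\label{eq:bound}
 t(B_1,\dots,B_n)=O(\epsilon^{-\kappa_1-\dots-\kappa_n-\delta})\qquad\text{for all }B_j\in\Fa^{\kappa_j}\text{ and }\delta>0.
\end{equation}
If $B\in\Fa^\kappa$ and $\phi^s\in\Fa_0$, then $B^{(s)}\in\Fa^{\kappa+\dim\phi^s}$. So by \eqref{eq:wick}, the bound \eqref{eq:bound} for a given $n$ implies the same bound for the whole symbol of $\T(B_1,\dots,B_n)$. The case $\kappa_j=0$ and Remark~\ref{rem:duch} then give (1).

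For $n=1$, $t(B)$ is the constant term of $B$. It is $O(\epsilon^{-4})$, and by (2) it vanishes if $\kappa<4$. Thus \eqref{eq:bound} holds.

By complete reducibility we can write $\Fa=\cE^0\oplus\cE^{1/2}\oplus\dots\oplus\cE^{7/2}\oplus\cE'$, with $1\in\cE'$ and $\Fa^\kappa=\bigoplus_{\kappa'\le\kappa}\cE^{\kappa'}$ for $\kappa<4$. The summands can be taken invariant under $SL(2,\mathbb C)$ and conjugation, and compatible with the gradings by fermion and ghost numbers.

Assume \eqref{eq:bound} for fewer than $n$ arguments. Choose any products with $n$ arguments which satisfy the axioms, N.P, N.U and ghost number conservation \cite{EG73,PS16}. By causality and Lemma~\ref{lem:prod}, Lemma~\ref{lem:local} applies to $t(B_1,\dots,B_n)$ with $a=-\sum\kappa_j-\delta$ and $0<\delta<1/2$. It yields a local term, independent of $\delta$, which is zero if $\sum\kappa_j\ge4$.

Define a multilinear map $\ell$ to be this local term when $B_j\in\cE^{\kappa_j}$ for all $j$, and zero when some argument lies in $\cE'$. Then $t-\ell$ satisfies \eqref{eq:bound}. For $\sum\kappa_j<4$ this follows by decomposing the arguments. For $\sum\kappa_j\ge4$ both $t$ and $\ell$ satisfy it, the latter because local kernels are $O(\epsilon^{-4})$.

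By the uniqueness in Lemma~\ref{lem:local}, $\ell$ is graded-symmetric and Lorentz covariant, and it obeys the same selection rules as $t$. Condition N.U says that $\overline{t(B_1,\dots,B_n)}-(-1)^{n+1}t(B_n^*,\dots,B_1^*)$ is a sum of VEVs of products of lower time-ordered products. That sum satisfies the bound in \eqref{eq:bound} by Lemma~\ref{lem:prod}. Hence the same combination formed with $\ell$ vanishes. So $t-\ell$ defines admissible products with $n$ arguments, which completes the induction.
\end{proof}

The products in Theorem~\ref{thm:norm} need not satisfy the standard bound on the scaling degree. In general they cannot, as the next result shows. It concerns the scalar model of \cite{D17}, with the vertex $\frac12\varphi\psi^2$, where $\varphi$ is massless and $\psi$ is a scalar of mass $m>0$.

\begin{cor}\label{cor:scalar}
Suppose that $\T$ satisfies N.P and N.U, and that the scaling degree of $t(B_1,\dots,B_n)$ is at most $\sum\dim B_j$. Then the scalar model has no weak adiabatic limit.
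\end{cor}

\begin{proof}
Here $U_1=0$ and $U_2$ is at most quadratic in $\varphi$. So the terms of $U^c_3$ cubic in $\varphi$ do not depend on $c$ and are determined by $t(\psi^2,\psi^2,\psi^2)$ alone. The bound on the scaling degree leaves no freedom in $t(\psi,\psi)$ and $t(\psi^2,\psi^2,\psi^2)$. The latter is therefore the triangle graph of Feynman propagators. Its Fourier transform is analytic near zero momentum, where its value is a non-zero multiple of $\int\rd^4k\,(k^2-m^2+\ri0)^{-3}\ne0$. Thus $U^c$ contains the relevant term $\int g^3\varphi^3$ with a non-zero coefficient for every $c$. Apply Theorem~\ref{thm:main}(B).
\end{proof}

\section{Summary and outlook}

For models satisfying Assumption~\ref{asm}, relevant terms of the effective interaction are the only obstruction to the weak adiabatic limit. No conspiracy between different orders can hide them, apart from a shift of the scalar fields. In every model the approach to the limit, or the divergence, is described by Theorem~\ref{thm:exp}.

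We have not addressed the cluster property of the limiting Wightman functions, or their positivity on gauge invariant observables. Both questions are raised in \cite{D17}. We also do not claim that the counterterms of Corollary~\ref{cor:counter} or the products of Theorem~\ref{thm:norm} respect gauge symmetries. For a normalization which does, Theorem~\ref{thm:main} applies as it stands.

\appendix
\section{An example with undifferentiated antighosts}\label{app}

Take a massless scalar and two ghost pairs, with $u_j^*=u_j$ and $\tilde u_j^*=-\tilde u_j$. Let $\T=\T_0$ and $V=\int g\,\varphi\,\tilde u_1u_2$. This model satisfies Assumption~\ref{asm} except that the antighost is not differentiated. We have $U=V$, and no shift removes this relevant term.

The number of each ghost species is conserved. So the part of order $n$ of $\langle C(0)\rangle^\sharp_U$ vanishes unless $C$ contains at least $n$ factors $u_1$ and $n$ factors $\tilde u_2$, possibly differentiated. In that case $\dim C\ge2n$, and the exponent of $\epsilon$ is $\dim C-n\ge n$. All one-point functions of positive order therefore tend to zero. By Theorem~\ref{thm:exp} the weak adiabatic limit exists. Hence Part (B) of Theorem~\ref{thm:main} is false without the condition on antighosts.

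\end{document}
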